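\documentclass{article}
\usepackage{amsmath}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Predicting quark polarization retention\\ from unpolarized baryon yields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Measurements of $b$- and $c$-quark spins at the LHC depend on the fractions $r_L$ and $r_T$ of the longitudinal and transverse polarization that reach the $\Lambda_b$ or $\Lambda_c$. The existing formulas for them hold at leading order in $1/m_Q$ and include only the lowest excited baryons. We derive a sum rule that gives $r_L+2r_T$ in terms of unpolarized yields and decay fractions, with feed-down from resolved resonances of any spin, and show that it has no corrections of first order in $1/m_Q$. A measurement of $r_L$ therefore determines $r_T$ up to second-order terms. For an overlapping doublet such as $\Sigma_b^{(*)}$, the only first-order effect is a single phase. At leading order we also find $r_L$ and $r_T$ separately for any chain of finite-width doublets, and prove that a chain of two doublets cannot reverse the direction-averaged polarization. Belle yields give $(r_L+2r_T)/3=0.70\pm0.04$ for charm, before corrections that can only lower it. The usual formula gives $0.79$ for the same data.
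\end{abstract}

\section{Introduction}

A heavy quark $Q=b,c$ passes much of its polarization to the $\Lambda_Q$ baryon, whose weak decay reveals it~\cite{MS,FP}. Galanti et al.~\cite{Galanti} and Kats~\cite{KatsWc,Kats} showed how ATLAS and CMS can use this, and estimated that Run~2 $t\bar t$ samples can calibrate the longitudinal retention fraction $r_L$ to about $10\%$. The method has since been extended to spin correlations, entanglement and Bell nonlocality in heavy-quark pairs~\cite{KU,Afik}. These applications also need the transverse fraction $r_T$. It is harder to calibrate, since the Standard Model offers no comparable source of transversely polarized quarks.

Falk and Peskin~\cite{FP} computed the loss of longitudinal polarization caused by $\Sigma_Q^{(*)}\to\Lambda_Q\pi$. Elwood~\cite{Elwood} added the $P$-wave $\Lambda_c$ doublet. Transverse polarization and finite $\Sigma_Q^{(*)}$ widths were included in Ref.~\cite{Galanti}, whose formulas are the ones still in use~\cite{Afik}. Recently von Kuk et al.~\cite{vonKuk} obtained the spin-symmetry relations for fragmentation into any one multiplet. All these treatments take the spin structure of the production amplitude from the heavy-quark limit, so their errors are a priori of order $\Lambda_{\rm QCD}/m_Q$.

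We ask whether this accuracy can be improved without modeling the corrections. It can, for one combination of $r_L$ and $r_T$. The mechanism resembles that of the Ademollo--Gatto and Luke theorems~\cite{AG,Luke}: the symmetric amplitude is a stationary point of the observable. We also remove the restriction to the lowest resonances.

\section{Quark polarization retention in baryons}

\subsection{Setting}

The retention fractions are the ratios ${\cal P}(\Lambda_Q)/{\cal P}(Q)$ for polarization along and across the fragmentation axis $z$. We write
\beq
S\equiv r_L+2r_T ,
\eeq
so that $S/3$ is the retention averaged over the polarization direction. With narrow $\Sigma_Q^{(*)}$ as the only feed-down, the known result is~\cite{FP,Galanti,Kats}
\beq
r_L=\frac{1+(1+4w_1)A/9}{1+A},\qquad r_T=\frac{1+(5-2w_1)A/9}{1+A}.
\label{old}
\eeq
Here $A$ is the ratio of $\Sigma_Q^{(*)}$ to direct $\Lambda_Q$ production, and $w_1$ is the probability that the light spin has $j_z=\pm1$. The parameter $w_1$ cancels in $S$. It also cancels in the finite-width version~\cite{Galanti,Kats}, which gives
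\beq
S_b\approx\frac{3+1.47A}{1+A},\qquad S_c\approx\frac{3+1.15A}{1+A}.
\label{oldS}
\eeq

A general doublet has light spin $j$, total spins $J_\pm=j\pm\frac12$ and hyperfine splitting $\Delta$. We abbreviate $\lambda=j(j+1)$ and $N=2j+1$, and call the doublet \emph{resolved} if its widths are much smaller than $\Delta$. We assume the following.
\begin{itemize}
\item[(i)] Fragmentation conserves parity and is symmetric about $z$. The particles emitted in strong and electromagnetic decays are summed over.
\item[(ii)] Production and decay of a narrow baryon factorize, and different doublets do not interfere. The first narrow baryon in the history of an event, which may be the $\Lambda_Q$ itself, is called \emph{primary}. Doublets with widths much larger than $\Delta$ belong to the production stage.
\item[(iii)] The amplitude for producing a primary baryon is $M_0+\epsilon M_1$, with $\epsilon\sim\Lambda_{\rm QCD}/m_Q$. The term $M_0$ respects heavy-quark spin symmetry. The term $M_1$ is arbitrary, with a norm comparable to that of $M_0$.
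\end{itemize}
Assumption (iii) is the heavy-quark expansion. The polarization ${\cal P}(Q)$ is the one left after perturbative gluon radiation, which is a separate, calculable effect.

\subsection{A sum rule without first-order corrections}
\label{sec:sum}

Suppose first that all narrow doublets are resolved. Let $f_R$ be the fraction of the $\Lambda_Q$ sample that descends from the primary baryon $R$, which has spin $J$ and light spin $j$. By rotational invariance its decay chain gives $\vec{\cal P}(\Lambda_Q)=d_R\langle\vec J\,\rangle$, for some number $d_R$. We will show that
\beq
S=\sum_R f_R\,d_R\,\tau_R+{\cal O}(\epsilon^2),\qquad
\tau_R=\begin{cases}J+1,& J=j+\frac12,\\ -J,& J=j-\frac12.\end{cases}
\label{main}
\eeq
The $f_R$ and $d_R$ take their physical, finite-mass values, and can be measured with unpolarized quarks. We do not assume that the two members of a doublet are produced in the ratio given by spin counting, or that their decays respect spin symmetry.

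Write the amplitude for $Q\to R+X$ as a $(2J+1)\times2$ matrix $M^X$ in the spin indices. Define $\langle M,M'\rangle=\sum_X\Tr M^{X\dagger}M'^X$, and normalize $\|M\|=1$. The density matrix of $R$ is $\sum_XM^X(1+\vec{\cal P}\cdot\vec\sigma)M^{X\dagger}$. By (i), its trace is independent of $\vec{\cal P}$, and $\langle\vec J\,\rangle$ vanishes for $\vec{\cal P}=0$. Hence
\beq
\langle J_i\rangle=t_{ik}{\cal P}_k,\qquad t_{ik}=\langle M,J_iM\sigma_k\rangle ,
\eeq
where $t$ is diagonal with $t_{xx}=t_{yy}$. The contribution of $R$ to $S$ is $f_Rd_R\Tr t$.

Rotations of the two spin indices, at fixed $X$, are generated by $K_iM=J_iM-\frac12M\sigma_i$. Applying this twice gives
\beq
J_iM\sigma_i=\left[J(J+1)+\tfrac34-\vec K^2\right]M .
\label{casimir}
\eeq
Every $M$ is a sum of two orthogonal parts with $\vec K^2=k(k+1)$, of ranks $k=J\mp\frac12$. The bracket in Eq.~(\ref{casimir}) equals $J+1$ on the first part and $-J$ on the second. One of the two ranks is $j$. If $q_R$ is the squared norm of the part with the other rank, then exactly
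\beq
\Tr t=\tau_R\mp(2J+1)\,q_R\qquad\text{for }J=j\pm\tfrac12 .
\label{exact}
\eeq

A spin-symmetric amplitude creates the light system without acting on the quark spin $s$, so it has the form
\beq
(M_0^X)_{\mu s}=\sum_m c_m^X\,\langle J\mu\,|\,\tfrac12 s;\,jm\rangle .
\eeq
Rotating $\mu$ and $s$ is equivalent to rotating the spin-$j$ vector $c^X$. Thus $M_0$ has pure rank $j$, whatever the $c_m^X$ are. The part with the other rank comes from $\epsilon M_1$ alone, and
\beq
0\le q_R\le\epsilon^2\|M_1\|^2 .
\eeq
This proves Eq.~(\ref{main}), with the remainder given by Eq.~(\ref{exact}).

The extreme values of $\Tr t$ are familiar in other contexts. For $J=\frac12$ the lower one follows from Soffer's inequality~\cite{Soffer}, and $J+1$ is the value reached by optimal quantum cloning~\cite{GM}. The point here is that heavy-quark production sits at one of these extremes, so small perturbations move it only quadratically.

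The decay factors follow from the projection theorem, as in the treatment of hyperon feed-down~\cite{BCS}. If $J\to J'$ and the remaining angular momentum of the final state is $L$, then
\beq
\langle\vec J\,'\rangle=\frac{J(J+1)+J'(J'+1)-L(L+1)}{2J(J+1)}\,\langle\vec J\,\rangle .
\label{step}
\eeq
Different values of $L$ do not interfere, since $\vec J\,'$ does not connect them. Therefore $d_R$ is twice the product of these factors along a chain, averaged with the branching fractions. For a decay straight to the $\Lambda_Q$ with $L=j$, one finds $d_R=1/J$ for $J=J_+$ and $d_R=-1/(J+1)$ for $J=J_-$. In that case
\beq
d_R\tau_R=\frac{2j+3}{2j+1}\quad(J=J_+),\qquad d_R\tau_R=\frac{2j-1}{2j+1}\quad(J=J_-).
\label{direct}
\eeq
A decay amplitude with $L\ne j$ breaks spin symmetry, so it enters at ${\cal O}(\epsilon^2)$ as well.

Recoil does not bring back a linear term. Using the $\Lambda_Q$ helicity frame instead of that of $R$ introduces a small Wigner rotation, and a smooth cut on the $\Lambda_Q$ momentum slightly reweights the decay angles. To first order both effects are odd under reversal of the decay momenta. The decay rate and spin transfer are even, by parity, so both effects average to zero.

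The lowest resonances are the $\Sigma_Q^{(*)}$ and the $P$-wave $\Lambda_Q$ doublet. Both have $j=1$ and decay with $L=1$. For the $\frac12^-$ state decaying to $\Lambda_Q\pi\pi$ this holds for any Dalitz distribution, because $L=0$ would require a pseudoscalar built from two momenta. Let $f_{1/2}$ and $f_{3/2}$ be the summed fractions of the spin-$\frac12$ and spin-$\frac32$ members, and let $f_0=1-f_{1/2}-f_{3/2}$. Equations~(\ref{exact}) and~(\ref{direct}) give
\beq
r_L+2r_T=3-\tfrac83f_{1/2}-\tfrac43f_{3/2}-{\cal E},
\label{four}
\eeq
where
\beq
{\cal E}=4f_0q_0+\tfrac43f_{1/2}q_{1/2}+\tfrac83f_{3/2}q_{3/2}\ge0
\eeq
is of second order. An $L=2$ admixture in the $\frac32^-$ decay adds a further second-order term, and ${\cal E}$ remains nonnegative.

No other linear combination of $r_L$ and $r_T$ is protected in this way. To see this, produce a $\Sigma_Q^*$ with probability $w$ through the amplitude
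\beq
\cos\theta\,|\tfrac32\rangle\langle\uparrow|+\sin\theta\,|\tfrac12\rangle\langle\downarrow|
\eeq
or its mirror image, and otherwise through the symmetric amplitude with $m=0$. The daughters then have
\beq
r_L=\tfrac13+\tfrac23w\cos2\theta,\qquad r_T=\tfrac23(1-w)+\tfrac{1}{\sqrt3}\,w\sin2\theta .
\eeq
Spin symmetry requires $\theta=\pi/6$. A shift $\vartheta$ away from this value changes $r_L$ by $-2w\vartheta/\sqrt3$ and $r_T$ by $w\vartheta/\sqrt3$ to first order, while $S=\frac53-\frac83w\sin^2\vartheta$.

\subsection{Overlapping doublets}

The $\Sigma_b$ and $\Sigma_b^*$ are not well resolved. Consider, then, a primary doublet of any $j$ that decays straight to the $\Lambda_Q$ with $L=j$. Its members have fractions $f_\pm$, widths $\Gamma_\pm$ and normalized line-shape amplitudes $\phi_\pm(E)$. Define $\kappa=\int dE\,\phi_+^*\phi_-$. For Breit--Wigner shapes,
\beq
\kappa=\frac{\sqrt{\Gamma_+\Gamma_-}}{\frac12(\Gamma_++\Gamma_-)-i\Delta}.
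\label{kappa}
\eeq
We will show that interference adds to Eq.~(\ref{main}) the term
\beq
S_{\rm int}=\frac{8\sqrt{\lambda f_+f_-}}{N}\left[\re\kappa-\varphi\,\im\kappa+{\cal O}(\epsilon^2)\right],
\label{int}
\eeq
where $\varphi={\cal O}(\epsilon)$ is the relative phase of the two members. All first-order effects not already contained in $f_\pm$ and $\kappa$ reduce to this one number.

Let $P_\pm$ project on $J_\pm$ in the product of the heavy and light spin spaces. After the emitted particles are summed over, the $\Lambda_Q$ polarization is the expectation value of
\beq
\vec V=P_+\vec\sigma P_++P_-\vec\sigma P_-+\kappa P_+\vec\sigma P_-+\kappa^*P_-\vec\sigma P_+ .
\eeq
Put $M_\pm=P_\pm M$, now normalized to $\|M_\pm\|^2=f_\pm$, and absorb into them any relative phase of the decay couplings. The doublet contributes $\langle M,V_iM\sigma_i\rangle$ to $S$. The diagonal terms are those of Section~\ref{sec:sum}.

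For the cross terms, expand any amplitude as $\sum_{\nu=0}^3\sigma_\nu\otimes a_\nu$, where $\sigma_0=1$ and the $a_\nu$ are light-spin vectors. Let $\Pi$ project on the $\nu=0$ term. The Pauli algebra gives $\sigma_iM\sigma_i=(4\Pi-1)M$. Since $M_+$ and $M_-$ are orthogonal,
\beq
S_{\rm int}=8\re\left[\kappa\,\langle\Pi M_+,\Pi M_-\rangle\right].
\eeq
The trace of $P_\pm$ over the heavy spin is $2p_\pm$ times the identity, with $p_+=(j+1)/N$ and $p_-=j/N$. The rank-$j$ part of $M_\pm$ can thus be written as $P_\pm(\sigma_0\otimes a_\pm)/\sqrt{2p_\pm}$, with $\|a_\pm\|^2=f_\pm(1-q_\pm)$. Here $a_\pm$ carry the labels $X$ and $m$. The projector $\Pi$ annihilates the other ranks, so $\Pi M_\pm=\sqrt{p_\pm/2}\;\sigma_0\otimes a_\pm$ and
\beq
S_{\rm int}=\frac{8\sqrt\lambda}{N}\re\left[\kappa\,\langle a_+|a_-\rangle\right].
\label{intexact}
\eeq
For a symmetric amplitude the unit vectors $\hat a_+$ and $\hat a_-$ coincide. By (iii) they differ by ${\cal O}(\epsilon)$, and therefore
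\beq
\re\langle\hat a_+|\hat a_-\rangle=1-\tfrac12\|\hat a_+-\hat a_-\|^2=1-{\cal O}(\epsilon^2).
\eeq
Setting $\varphi=\im\langle\hat a_+|\hat a_-\rangle$ proves Eq.~(\ref{int}). Equation~(\ref{intexact}) also shows that $|S_{\rm int}|\le8|\kappa|\sqrt{\lambda f_+f_-}/N$ for any production amplitude.

\subsection{Chains of doublets}
\label{sec:chain}

Higher states often reach the $\Lambda_Q$ through another narrow doublet, and their yields are mostly unknown. To assess them we solve the general chain at leading order. In this subsection production and decays respect spin symmetry, and each doublet decays exponentially with one width $\Gamma$. The ratios $\Delta/\Gamma$ are arbitrary. This extends the spin-oscillation picture of Ref.~\cite{Galanti} from one doublet to any number.

We evolve the final spin operator backwards along the chain. On each doublet it is a vector operator, and so has the form
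\beq
\vec V=\alpha\,\vec\sigma+\beta\,\vec j+\gamma\,\vec T+\delta\,\vec\sigma\times\vec j ,
\eeq
where $T_i=\Theta_{ik}\sigma_k$ and $\Theta_{ik}=\frac12\{j_i,j_k\}-\frac13\lambda\delta_{ik}$. At the $\Lambda_Q$, $(\alpha,\beta,\gamma,\delta)=(1,0,0,0)$. Two operations alternate.

\emph{Decay.} Going back across a decay $j\to j'$ that emits angular momentum $L$, with $Y=\lambda+\lambda'-L(L+1)$,
\beq
(\alpha,\beta,\gamma,\delta)\to(\alpha,u\beta,v\gamma,u\delta),\quad
u=\frac{Y}{2\lambda},\quad v=\frac{3Y(Y-1)-4\lambda\lambda'}{2\lambda(4\lambda-3)} .
\label{decay}
\eeq
Indeed, the decay leaves $\vec\sigma$ alone and, by the Wigner--Eckart theorem, maps $\vec j\,'\to u\vec j$ and $\Theta'\to v\Theta$. In the final state $\vec j=\vec j\,'+\vec L$, so $\vec j\cdot\vec j\,'=Y/2$, which gives $u$. The commutation relations give
\beq
\Theta_{ik}\Theta'_{ik}=(\vec j\cdot\vec j\,')^2-\tfrac12\vec j\cdot\vec j\,'-\tfrac13\lambda\lambda',\qquad
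\Theta_{ik}\Theta_{ik}=\tfrac16\lambda(4\lambda-3),
\eeq
whose ratio is $v$. If $j=0$, only $\alpha$ survives.

\emph{Precession.} Going back through the lifetime of a doublet,
\beq
(\alpha,\beta,\gamma,\delta)\to\Big(\alpha-\frac{8\lambda\re\zeta}{3N^2},\ \beta+\frac{4\re\zeta}{N^2},\ \gamma+\frac{4\re\zeta}{N^2},\ \delta+\frac{2\im\zeta}{N}\Big),
\label{prec}
\eeq
where $\zeta=(1-\kappa)\,\omega$, $\kappa=\Gamma/(\Gamma-i\Delta)$ and
\beq
\omega=\alpha-\tfrac12\beta-\tfrac1{12}(4\lambda-3)\gamma-\tfrac i2N\delta .
\eeq
To derive this, let $Z=P_+-P_-=(2\vec\sigma\cdot\vec j+1)/N$. By the projection theorem, the part of $\vec\sigma$ that is diagonal in $J$ is $2Z\vec J/N$. The off-diagonal part $\vec O$ then satisfies
\beq
\vec O=\frac{\frac83\lambda\,\vec\sigma-4\vec j-4\vec T}{N^2},\qquad
iZ\vec O=\frac i2[Z,\vec\sigma]=-\frac2N\,\vec\sigma\times\vec j .
\label{O}
\eeq
Since $\vec J$ is diagonal, the off-diagonal part of $\vec j$ is $-\vec O/2$. The first of Eqs.~(\ref{O}) then shows that the off-diagonal part of $\vec T$ is $-(4\lambda-3)\vec O/12$. Hence $P_+\vec VP_-=\omega P_+\vec\sigma P_-$. Time evolution multiplies this block by $e^{i\Delta t}$, whose average over decay times is $\kappa$. Thus $\vec V$ changes by $-(\re\zeta+iZ\im\zeta)\,\vec O$, which is Eq.~(\ref{prec}).

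At production the two spins are uncorrelated and $\langle\vec j\,\rangle=0$. The coefficients reached at the primary doublet therefore give
\beq
r_L=\alpha+\gamma\left(\langle j_z^2\rangle-\tfrac\lambda3\right),\qquad
r_T=\alpha-\tfrac\gamma2\left(\langle j_z^2\rangle-\tfrac\lambda3\right).
\label{rLrT}
\eeq
Different chains are averaged with their probabilities. One resolved $j=1$ doublet has $(\alpha,\beta,\gamma)=(\frac{11}{27},\frac49,\frac49)$, which reproduces Eq.~(\ref{old}).

Now take a chain $j\to j'\to0$. Put $\tan\chi=\Delta/\Gamma$, $\xi=\sin^2\chi$ and $\eta=\sin\chi\cos\chi$, so that $1-\kappa=\xi-i\eta$. Primes refer to the second doublet. Applying Eqs.~(\ref{prec}) and~(\ref{decay}) once each gives $\alpha=1-8\lambda'\xi'/(3N'^2)$ and
\beq
\omega=1-\frac{\xi'}{N'^2}\left[2\lambda'+\frac{Y(Y+1)}{2\lambda}\right]+\frac{iNY\eta'}{2\lambda N'} .
\eeq
The second precession step then gives $S=3\alpha$ as
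\beq
S=3-\frac{8\lambda\xi}{N^2}-\frac{8\lambda'\xi'}{N'^2}+\frac{4\xi\xi'\,[4\lambda\lambda'+Y(Y+1)]}{N^2N'^2}-\frac{4Y\eta\eta'}{NN'} .
\eeq
With $4\lambda=N^2-1$ and $c=(2Y+1)/(NN')$, this becomes a sum of squares:
\begin{align}
S={}&\cos^2\chi+\cos^2\chi'+\frac{\sin^2\chi}{N^2}+\frac{\sin^2\chi'}{N'^2}
+\left(\frac{\sin\chi\cos\chi'}{N}+\frac{\cos\chi\sin\chi'}{N'}\right)^2\nonumber\\
&+\left(c\sin\chi\sin\chi'-\cos\chi\cos\chi'\right)^2 .
\end{align}
Consequently, for all spins, multipolarities, widths and splittings,
\beq
r_L+2r_T\ge\frac1{(2j+1)^2}+\frac1{(2j'+1)^2}>0 .
\label{floor}
\eeq
A single doublet is included as the case $\chi=0$.

Positivity fails for $r_L$ alone, and it fails for long chains. For resolved $j=1$ doublets joined successively by $L=2,1,2$, the recursion gives
\beq
(\alpha,\beta,\gamma)=\left(\tfrac{11}{27},\tfrac49,\tfrac49\right)\to\left(\tfrac19,0,\tfrac4{15}\right)\to\left(\tfrac1{81},\tfrac2{27},-\tfrac8{135}\right),
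\eeq
and then $\alpha=-\frac1{135}$. The two-doublet chain has $r_L=-\frac1{15}$ when $\langle j_z^2\rangle=0$. The bound $r_L\ge\frac19$, which holds for the lowest doublets~\cite{Elwood}, therefore does not extend to general feed-down.

\section{Opportunities at the LHC and Belle}

For charm, the inputs of Eq.~(\ref{four}) have been measured. Belle~\cite{Belle} reports the following inclusive, radiatively corrected cross sections in pb:
\begin{center}
\begin{tabular}{ccccc}
$\Lambda_c^+$&$\Lambda_c(2595)^+$&$\Lambda_c(2625)^+$&$\Sigma_c(2455)^0$&$\Sigma_c(2520)^0$\\\hline
$141.8\pm7.8$&$10.16\pm0.92$&$15.4\pm1.3$&$7.96\pm1.1$&$7.77\pm1.3$
\end{tabular}
\end{center}
We multiply the $\Sigma_c$ yields by three for isospin, and remove two overlaps between the columns.
\begin{itemize}
\item Some $\Sigma_c(2455)^0$ come from the $\Lambda_c(2595)$. We take this branching fraction to be $0.17$, half the $\Lambda_c\pi^+\pi^-$ fraction used in Ref.~\cite{Belle}, and assign it an uncertainty of $0.05$.
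\item About $2.9\%$ of $\Lambda_c(2625)$ decays give a $\Sigma_c(2455)$ of each charge~\cite{Belle,Belle2}. This step has $L=2$, and Eq.~(\ref{step}) gives $d_R\tau_R=(-\frac15)(-\frac23)\frac52=\frac13$. That is also the value for a primary $\Sigma_c(2455)$, so we count these events in $f_{1/2}$.
\end{itemize}
The fractions are then
\begin{align}
f_{1/2}&=\frac{3(7.96-0.17\times10.16)+10.16}{141.8}=0.204,\nonumber\\
f_{3/2}&=\frac{3\times7.77+(1-3\times0.029)\times15.4}{141.8}=0.264,
\end{align}
and
\beq
r_L+2r_T=2.11\pm0.12-{\cal E}\qquad\text{(charm)}.
\label{charm}
\eeq
The error treats the two $\Sigma_c$ uncertainties as fully correlated and the rest as independent. With the widths and splitting listed in Ref.~\cite{Galanti}, Eq.~(\ref{kappa}) gives $\kappa=0.012+0.088i$ for the $\Sigma_c^{(*)}$. The interference term omitted from Eq.~(\ref{charm}) is then $0.006$ for $\varphi=0$, and at most $0.05$ for any production amplitude.

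Ref.~\cite{Kats} inferred $A\approx0.5$ from the same data, for which Eq.~(\ref{oldS}) gives $S_c=2.38$. Most of the difference comes from the $P$-wave states. The average retention falls from $0.79$ to $0.70\pm0.04$. For $r_L\approx r_T$, a spin-correlation signal scales as $r^2$, so about $1.6$ times more data are needed for a given significance.

We have not computed ${\cal E}$. If the $q$'s are equal, ${\cal E}\approx3q$. Dimensional analysis then suggests $0.1$--$0.3$ for charm and about ten times less for bottom, but these are only estimates. Its sign is certain, since Eq.~(\ref{exact}) holds whatever the ancestry of $R$.

In particular, narrow states missing from the table cannot raise $S$. Suppose they are the primaries of a fraction $f_{\rm miss}$ of the sample. Equation~(\ref{four}) assigns each such event a value of at most $3$. If their chains contain at most two doublets, Eq.~(\ref{floor}) shows that the true average is positive. They therefore lower $S$ by less than $3f_{\rm miss}$, in the approximation of Section~\ref{sec:chain}.

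We have also assumed $j=1$ for the $\Lambda_c(2595)$, whereas a large $j=0$ component has been proposed~\cite{NP}. For $j=0$, its value of $d_R\tau_R$ would be $-1$ instead of $\frac13$, and $S$ would drop by $0.10$.

For bottom, the $\Lambda_b(5912)$ and $\Lambda_b(5920)$ are resolved~\cite{PDG}. For the $\Sigma_b^{(*)}$, the values $\Gamma_-=7$, $\Gamma_+=9$ and $\Delta=21$~MeV~\cite{Galanti} give $\kappa=0.13+0.33i$. Thus
\beq
r_L+2r_T=3-\tfrac83f_{1/2}-\tfrac43f_{3/2}+(0.47-1.2\,\varphi)\sqrt{f_{\Sigma_b}f_{\Sigma_b^*}}+{\cal O}(\epsilon^2).
\label{bottom}
\eeq
If the yields resemble those for charm and $|\varphi|\le0.1$, the first-order term changes the inferred $r_T$ by about $0.01$ or less.

The relation $r_T=(S-r_L)/2$ turns the proposed $t\bar t$ calibration of $r_L$ into a calibration of $r_T$ as well. For charm, an error of $0.1$ on $r_L$, together with yields as precise as Belle's, gives an experimental error of $0.08$ on $r_T$. No transversely polarized sample is needed, and neither is $w_1$. The yields should be measured in the kinematic region of the spin analysis, since charm-baryon fractions at low $p_T$ in $pp$ collisions differ from those in $e^+e^-$ annihilation~\cite{ALICE}. The sum rule holds in each bin of the primary baryon's momentum.

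\section{Conclusions}

Unpolarized data fix $r_L+2r_T$ one order higher in $1/m_Q$ than the existing formulas, apart from one phase for overlapping doublets. At leading order, Eqs.~(\ref{decay}), (\ref{prec}) and~(\ref{rLrT}) give both fractions for any chain. The second-order terms remain to be calculated, and the argument does not apply to strange quarks. The results suggest the following analyses.

\begin{enumerate}
\item In unpolarized $b$ and $c$ jets at LHCb, ATLAS and CMS, and at Belle~II:
\begin{itemize}
\item Measure the fractions of $\Lambda_Q$ that come from each $\Sigma_Q^{(*)}$ and $P$-wave state. These determine $r_L+2r_T$ through Eqs.~(\ref{four}) and~(\ref{bottom}).
\item Measure or bound the yields of higher narrow states, which enter through Eq.~(\ref{main}).
\end{itemize}
\item In $t\bar t$ and $W+c$ samples:
\begin{itemize}
\item Combine $r_L$ with these yields to obtain $r_T$, including its sign.
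\end{itemize}
\item In $b\bar b$ and $c\bar c$ samples:
\begin{itemize}
\item Use the sum rule as a constraint in spin-correlation and entanglement fits.
\item Alternatively, fit $r_L$ and $r_T$ freely. The deficit ${\cal E}$ then measures the combined effect of spin-symmetry breaking and missing resonances.
\end{itemize}
\end{enumerate}

\end{document}
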